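# Min-cost Key-derivation Graphs for Overlapping Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the key-derivation graph problem, we are given overlapping groups over $N$ users. The goal is to derive a key for every group from the users' personal keys so that each user depends on few keys. A separate key tree for each group is an $O(\log N)$-approximation, and it has been open how close an efficient algorithm can come to the optimum.

This paper shows that the answer is $\Theta(\log\log N)$, assuming Gap-ETH for the lower bound. A deterministic polynomial-time algorithm builds one graph that is an $O(\log\log N)$-approximation for the total cost, the maximum cost, and every monotone symmetric norm of the users' costs. Under Gap-ETH, none of these objectives has an $o(\log\log N)$-approximation.

## 1 Introduction

Key-derivation graphs were introduced by Alwen et al. [1] to manage the keys of many groups at once. The standard solution for one group is a binary key tree [21]. Its leaves are personal keys, its root is the group key, and a user knows the keys on her path to the root. When she updates, all of these keys are replaced. If groups overlap, their trees can share nodes, and a shared key is replaced only once.

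Alwen et al. give an asymptotically optimal construction when the number of groups is fixed and the number of users grows. For general group systems they propose a heuristic, without a guarantee relative to the optimum, and ask whether a graph of minimum cost can be computed in polynomial time. To our knowledge, no ratio better than the trivial $O(\log N)$ was known.

### 1.1 Problem Definition

An instance consists of a set $U:=[N]$ of users and an explicit list $\mathcal S$ of $k$ distinct subsets of $U$, called groups, each of size at least two. For a directed acyclic graph $G$ whose sources are the users, let $S(v)$ be the set of users with a path to node $v$. We call $G$ a *key-derivation graph* (KDG) if every group equals $S(v)$ for some $v$. The *update cost* $c_G(u)$ of user $u$ is the sum of $\mathrm{indeg}(v)-1$ over all non-source nodes $v$ with $u\in S(v)$.

Contracting nodes of in-degree one and replacing nodes of large in-degree by binary trees increases no user's cost. So we assume that every non-source node has two incoming *wires*, and call it a *gate*. The *total cost* is then
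$$c(G):=\sum_{u}c_G(u)=\sum_{\text{gates }v}|S(v)|.$$
Let $\mathrm{OPT}$ be its minimum. Let $n$ be the largest group size, let $d(u)$ be the number of groups containing $u$, and let $M:=\sum_u d(u)$. Logarithms are in base two.

### 1.2 Applications

**Group Messaging and Multicast Encryption.** In tree-based protocols, $c_G(u)$ measures the number of ciphertexts sent when $u$ updates [1]. It is also the number of derived keys that $u$ stores. The total cost captures average communication, and $\max_u c_G(u)$ captures the burden on the worst-off user.

**Shared Merging.** Suppose that we must output a sorted list for each of many overlapping sets, using two-way merges whose results can be reused. A merge takes time proportional to the size of its output, so the best plan is a KDG of minimum total cost.

### 1.3 Our Contributions

We first give an $O(\log\log n)$-approximation for the total cost (Theorem 3). The algorithm connects the groups of each user by a spanning tree, chosen greedily so that many users have the same tree edges. It writes each tree as a string, and lets users share a key whenever their strings share a block. The blocks double in length $O(\log\log n)$ times, and each doubling costs $O(\mathrm{OPT})$.

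We then balance the users. One graph is an $O(\log\log N)$-approximation for all monotone symmetric norms of the cost vector, including the min-max objective (Theorem 8).

Finally, we show that exact minimization is NP-hard (Theorem 9), which answers the question of [1]. Under Gap-ETH, our ratio is optimal for every one of these norms (Theorem 10).

### 1.4 Related Works

**Key Graphs and OR-circuits.** Key trees are optimal for one group in a symbolic model of multicast encryption [19], and [1] proves symbolic lower bounds for several groups. A KDG is an OR-circuit [13] in which a gate costs the number of inputs it depends on. The use of Huffman trees as building blocks is from [1]. Our algorithm is also related to the Four Russians method [2] and to reusing similar matrix rows along a spanning tree [5].

**Greedy Covering.** Our greedy step normalizes marginal gains, as in submodular ranking [3]. Its additive guarantee is analogous to the one for minimum entropy set cover [7]; see [6] for submodular versions. Serving a constant fraction of the remaining agents in each phase is used by Chen et al. [9] for min-max submodular ranking. We use this device in Section 5.

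**Hardness of Dense Subgraphs.** Our reduction adapts Manurangsi's counting of bicliques through sets of literals [15] and the subsampling of Chalermsook et al. [8]. Hard instances whose small subgraphs have bounded density were obtained in [17] from a planted clique hypothesis. We also need almost every edge of a yes-instance to lie in a biclique. For this we use the "MPC in the head" technique of Ishai et al. [12].

## 2 Warm-up Algorithm: Separate Key Trees

Distinct groups need distinct gates, which gives a first lower bound.

**Fact 1.** *Every KDG has $c_G(u)\ge d(u)$ for all $u$. In particular, $\mathrm{OPT}\ge M$.*

A balanced tree for each group costs user $u$ at most $d(u)\lceil\log n\rceil$, so it is a $\lceil\log n\rceil$-approximation. This is tight up to a constant. Take $n$ groups that share $n-1$ users and have one private user each. Separate trees cost at least $n^2\log n$, while building the common part once gives cost $O(n^2)$.

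To share parts of different sizes, we use Huffman trees.

**Fact 2.** *Suppose that the sets $X_1,\dots,X_r$ already have nodes, and let $q_1,\dots,q_r>0$ have sum at most $1$. The Huffman tree for the weights $|X_i|$ builds $\bigcup_iX_i$ at cost at most $\sum_i|X_i|\,(1+\log(1/q_i))$.*

*Proof.* A tree costs at most $\sum_i|X_i|\cdot\mathrm{depth}(X_i)$, and the Huffman tree minimizes this sum. By Kraft's inequality, some tree has depths at most $\lceil\log(1/q_i)\rceil$. ∎

The numbers $q_i$ appear only in the analysis.

## 3 Link, Tour and Merge

We may ignore users who belong to no group. Let $\mathcal S^+$ consist of the groups and all singletons $\{u\}$. Let $D_u$ be the family of the $d(u)+1$ members of $\mathcal S^+$ that contain $u$.

A *link* is a pair $e=\{A,B\}$ of distinct members of $\mathcal S^+$. A *linking* $T$ gives every user $u$ a spanning tree $T_u$ on the vertex set $D_u$. Let $P_e\subseteq A\cap B$ be the set of users whose tree contains $e$, and let $p_e:=|P_e|$. Thus $\sum_ep_e=M$. A link is *used* if $p_e>0$. The *weight* of $T$ is
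$$\Psi(T):=\sum_{e=\{A,B\}\text{ used}}p_e\left(\log\frac{|A|}{p_e}+\log\frac{|B|}{p_e}\right).$$
Let $h:=\lceil\log\lceil\log n\rceil\rceil$.

**Algorithm 1.**

1. **Link.** Start with every $T_u$ edgeless. For $e=\{A,B\}$, let $\mathrm{gain}(e)$ be the number of users $u\in A\cap B$ for whom $A$ and $B$ lie in different components of $T_u$. While some gain is positive, choose the link with the largest *score* $\mathrm{gain}(e)/\sqrt{|A||B|}$, and add it to the forests of all these users.

2. **Tour.** At each $B\in\mathcal S^+$, fix a cyclic order of the used links containing $B$. An *arc* is a used link with a direction. Walk around $T_u$ by leaving each vertex through the next link of $T_u$ in its cyclic order. This closed walk traverses each of the $2d(u)$ arcs of $T_u$ once. Write it as a string $x_u$ that ends with an arc entering $\{u\}$.

3. **Merge.** For $j=0,\dots,h$, cut each $x_u$ from the left into *$j$-blocks* of length $2^j$; the last may be shorter. Let $X_j(w)$ be the set of users who have $w$ as a $j$-block. Call $z$ a *parent* of $w$ if, in some string, the $(j+1)$-block $z$ contains the $j$-block $w$.
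   - Build each nonempty $X_h(w)$ from its users by a balanced tree.
   - For $j=h-1,\dots,0$, build each nonempty $X_j(w)$ by a Huffman tree from the sets $X_{j+1}(z)$ of its parents.
   - Whenever one of these sets is a singleton, use its source instead.

4. **Finish.** For each group $A$, scan the used links containing $A$ and pack them into chunks, closing a chunk as soon as its values $p_e$ sum to at least $|A|$. Join the sets $P_e$ of each chunk by a Huffman tree, and then join the chunks in any order.

The arcs in $x_u$ are distinct, and a $(j+1)$-block determines its $j$-blocks. Hence the sets $X_{j+1}(z)$ of the parents partition $X_j(w)$. For an arc $\sigma$ of a link $e$ we have $X_0(\sigma)=P_e$, so Step 4 has the nodes it needs. Every user in $A$ has a link at $A$, so the output is a KDG. The strings have total length $2M$, and all steps take polynomial time.

## 4 Analysis

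**Theorem 3.** *Algorithm 1 returns a KDG of total cost at most $\alpha\cdot\mathrm{OPT}$, where $\alpha:=24h+25=O(1+\log\log n)$.*

The proof rests on three lemmas. Throughout, $T$ is the linking found in Step 1.

**Lemma 4.** *Some linking $T^*$ has $\Psi(T^*)\le6\,\mathrm{OPT}$.*

**Lemma 5.** *For every linking $T^*$, we have $\Psi(T)\le\Psi(T^*)+3M$.*

**Lemma 6.** *The output costs at most $\Psi(T)+16M+2h\,(\Psi(T)+3M)$.*

*Proof of Theorem 3.* Lemmas 4 and 5 and Fact 1 give $\Psi(T)\le9\,\mathrm{OPT}$. By Lemma 6, the cost is at most $(9+16+24h)\,\mathrm{OPT}$. ∎

*Proof of Lemma 4.* Let $G$ be optimal. For each $A\in\mathcal S^+$, add a sink, called the *port* of $A$, with one wire from a node $v$ with $S(v)=A$. For $A=\{u\}$, take $v$ to be the source $u$. Fix an order of the outgoing wires at every node.

For a user $u$, consider the nodes reachable from $u$. At each such gate, keep one incoming wire whose tail is reachable from $u$. Together with the wires into ports, this gives a tree rooted at $u$ whose ports are those of $D_u$. Traverse it depth-first, scanning wires in the fixed order. Let $T^*_u$ be the path that joins the members of $D_u$ in the order in which their ports are visited.

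We record the traversal in bits.

- When it scans a wire into a gate, one bit says whether that wire was kept.
- When it backs out of a gate, one bit says which incoming wire it follows.

This takes at most $3c_G(u)$ bits.

Fix $A$. From the bits recorded after the port of $A$, one can continue the traversal without knowing $u$, until it reaches the next port or ends. So these pieces of the record, over all $u\in A$, belong to a prefix-free code, and each codeword determines the outcome. Let $n_{AB}$ be the number of users for whom $B$ directly follows $A$. The average length of a prefix-free code is at least the entropy of the outcome. Summing over $A$ and dropping the nonnegative terms for the outcome "end", we get
$$\sum_{A,B}n_{AB}\log\frac{|A|}{n_{AB}}\le3\,\mathrm{OPT}.$$

Reversing all wire orders reverses every path $T^*_u$. Hence the same bound holds with $|B|$ in place of $|A|$. The link $\{A,B\}$ has $n_{AB}+n_{BA}\ge n_{AB}$ users in $T^*$, so $\Psi(T^*)$ is at most the sum of the two left-hand sides. ∎

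*Proof of Lemma 5.* A link is chosen at most once, so its score when chosen is $s_e:=p_e/\sqrt{|A||B|}\le1$. Define $p^*_e$ and $s^*_e$ in the same way from $T^*$. Let $R(\tau)$ be the sum of $p_e$ over the used links with $s_e<2^{-\tau}$. Then
$$\Psi(T)=2\sum_ep_e\log\frac1{s_e}=2\int_0^\infty R(\tau)\,d\tau.$$

Scores never increase. Consider the first moment at which all scores are below $2^{-\tau}$. Exactly $R(\tau)$ tree edges remain to be added. The number missing for user $u$ is at most the number of edges of $T_u^*$ that join different components of her current forest. Summing over the links used by $T^*$,
$$R(\tau)\le\sum_e\min\{p_e^*,\mathrm{gain}(e)\}\le\sum_ep^*_e\min\{1,\,2^{-\tau}/s_e^*\}.$$
The last minimum integrates to $\log(1/s^*_e)+1/\ln2$. Therefore $\Psi(T)\le\Psi(T^*)+2M/\ln2$. ∎

To prove Lemma 6, we show that the strings are easy to predict in both directions.

**Proposition 7.** *For arcs $\sigma=(A,B)$ and $\sigma'=(B,C)$, there are numbers $f(\sigma,\sigma')>0$ such that $\sum_{\sigma'}f(\sigma,\sigma')\le1$ for every $\sigma$, and*
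$$\sum_u\ \sum_{\sigma\sigma'\text{ consecutive in }x_u}\log\frac1{f(\sigma,\sigma')}\le\Psi(T)+3M.$$
*There are also numbers $b(\sigma,\sigma')>0$ that satisfy the same bound and have $\sum_\sigma b(\sigma,\sigma')\le1$ for every $\sigma'$.*

*Proof.* Place the used links at $B$ on a circle in their cyclic order, giving link $e$ an interval of length $p_e/|B|$. Let $\Omega_B$ be the circumference. Let $g(e,e')\in(0,\Omega_B]$ be the forward distance from the end of the interval of $e$ to the end of the interval of $e'$. For $e=\{A,B\}$ and $e'=\{B,C\}$, set
$$f(\sigma,\sigma'):=\frac{p_{e'}}{|B|}\exp(-g(e,e')).$$
The intervals are disjoint, so $\sum_{\sigma'}f(\sigma,\sigma')\le\int_0^\infty\exp(-y)\,dy=1$.

The closed walk of a user $u\in B$ leaves $B$ once through each of her links at $B$, having arrived through her preceding link. The corresponding values of $g$ therefore sum to $\Omega_B$. All passages through $B$, over all users, contribute
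$$\sum_{e\ni B}p_e\log\frac{|B|}{p_e}+\frac{|B|\,\Omega_B}{\ln 2}=\sum_{e\ni B}p_e\left(\log\frac{|B|}{p_e}+\frac1{\ln2}\right).$$
Summing over $B$ gives $\Psi(T)+2M/\ln2$. Cutting the walks into strings only removes nonnegative terms. Reversing the circles and the walks gives $b$. ∎

*Proof of Lemma 6.* The last block of $x_u$ contains an arc entering $\{u\}$, which appears in no other string. So if $|X_j(w)|\ge2$, then $w$ is never a last block, and it has length $2^j$. Only such sets need gates, and their sizes at level $j$ sum to at most $2M/2^j$.

*Level $h$.* Each set lies inside a group, so its tree has depth at most $\lceil\log n\rceil\le2^h$. The cost is at most $2M$.

*Level $j<h$.* Fix $w$ with $|X_j(w)|\ge2$. Each parent has the form $ww'$ or $w'w$ with $w'$ nonempty.

- Let $q(ww')$ be half the product of $f$ over the consecutive pairs whose second arc is in $w'$.
- Let $q(w'w)$ be half the product of $b$ over the consecutive pairs whose first arc is in $w'$.

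The left extensions $w'$ all have length $2^j$, so their values $q$ sum to at most $1/2$. The right extensions are prefix-free, since one shorter than $2^j$ contains an arc private to one user, and she has only one occurrence of $w$. So their values also sum to at most $1/2$.

By Fact 2, building $X_j(w)$ costs each of its users at most $2$ plus the negative logarithm of her product. At level $j$, each consecutive pair of $x_u$ occurs in at most one product of each kind. By Proposition 7, the level costs at most $4M/2^j+2(\Psi(T)+3M)$. All levels $j<h$ together cost at most $8M+2h(\Psi(T)+3M)$.

*Step 4.* In a chunk of $A$, the numbers $p_e/(2|A|)$ sum to at most $1$. By Fact 2, the chunks cost at most $\sum_{e\ni A}p_e(2+\log(|A|/p_e))$. Joining them takes at most $\sum_{e\ni A}p_e/|A|$ gates, each of cost at most $|A|$. Over all groups, this is at most $\Psi(T)+6M$.

Adding the three bounds proves the lemma. ∎

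## 5 Balancing the Users

A norm is *monotone and symmetric* if it is nondecreasing in each coordinate on nonnegative vectors and invariant under permutations of the coordinates.

**Theorem 8.** *A deterministic polynomial-time algorithm returns a KDG $G$ such that, for every KDG $H$ and every monotone symmetric norm,*
$$\|c_G\|\le\big(3\alpha+\lceil\log(1+\log N)\rceil\big)\,\|c_H\|.$$

*Proof.* For $W\subseteq U$, let $\mathcal S|W$ consist of the distinct sets $S\cap W$, $S\in\mathcal S$, of size at least two. A KDG restricts to one for $\mathcal S|W$: delete the nodes not reachable from $W$, and contract the nodes left with one incoming wire. No user's cost increases.

Start with $W_0:=U$. In phase $j$, run Algorithm 1 on $\mathcal S|W_j$. Let $G_j$ be the cheaper of its output and, for $j\ge1$, the restriction of $G_{j-1}$ to $W_j$. Write $\Gamma_j:=c(G_j)$. Theorem 3 gives
$$\Gamma_j\le\alpha\sum_{u\in W_j}c_H(u).\tag{1}$$
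Let $C_j$ be the $\lceil|W_j|/2\rceil$ users of $W_j$ with the lowest costs in $G_j$. Put $y(u):=c_{G_j}(u)$ for $u\in C_j$, and set $W_{j+1}:=W_j\setminus C_j$. No user is left after at most $1+\log N$ phases.

To form $G$, take the restriction of each $G_j$ to $C_j$. For each group $S$, join the nonempty sets $S\cap C_j$ by a balanced tree. By Fact 1,
$$c_G(u)\le y(u)+\lceil\log(1+\log N)\rceil\,c_H(u).\tag{2}$$

Let $\mathrm{Top}_t$ denote the sum of the $t$ largest coordinates of a vector. Fix $t\in[N]$, and let $j$ be the first index with $|W_j|\le t$.

- Since $\Gamma_{i+1}\le\Gamma_i-\sum_{u\in C_i}y(u)$ for every $i$, inequality (1) gives $\sum_{u\in W_j}y(u)\le\Gamma_j\le\alpha\,\mathrm{Top}_t(c_H)$.
- Every other user lies in some $C_i$ with $|W_i|>t$. By (1), she has $y(u)\le2\Gamma_i/|W_i|\le2\alpha\,\mathrm{Top}_t(c_H)/t$.

Hence $\mathrm{Top}_t(y)\le3\alpha\,\mathrm{Top}_t(c_H)$ for all $t$. For nonnegative vectors, domination in every $\mathrm{Top}_t$ implies domination in every monotone symmetric norm [18]. Together with (2), this proves the theorem. ∎

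## 6 Inapproximability Results

We begin with exact minimization. The reduction is the one for Ensemble Computation in [11].

**Theorem 9.** *Minimizing the total cost is NP-hard, even if every group has three users.*

*Proof.* Given a graph with edge set $E$, take its vertices and a new element $0$ as users. Create a group $\{0,v,w\}$ for each edge $vw$. A vertex cover $Y$ gives a KDG of cost $3|E|+2|Y|$ through the gates $\{0,v\}$, $v\in Y$.

Conversely, the first gate computing a group, in topological order, has an input set of size two. Choosing one vertex from each gate of size two therefore gives a vertex cover. So $\mathrm{OPT}$ equals $3|E|$ plus twice the size of a minimum vertex cover. ∎

The matching lower bound uses the following hypothesis [10, 16]. The bound $\Delta$ is without loss of generality, by the linear-size reduction of [20].

**Gap-ETH.** *There are constants $\delta,\varepsilon>0$ and $\Delta$ with the following property. Consider 3-CNF formulas with $m$ clauses in which each variable occurs at most $\Delta$ times. No randomized $O(2^{\delta m})$-time algorithm distinguishes satisfiable formulas from those in which every assignment violates at least $\varepsilon m$ clauses.*

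We call these the yes-case and the no-case.

**Theorem 10.** *Assume Gap-ETH. For every constant $c$ there is $\varepsilon_c>0$ such that no randomized $(N+k)^c$-time algorithm has approximation ratio $\varepsilon_c\log\log N$ for any monotone symmetric norm of the users' costs.*

The key step is the next lemma. The constant in its $O(\ell)$ does not depend on $D$, and $K_{a,a}$ denotes the complete bipartite graph with sides of size $a$.

**Lemma 11.** *For every integer $D\ge1$ there is a constant $C$ with the following property. Let $\ell:=\lfloor m/D\rfloor$, and let $a$ be the least power of two with $a^2\ge\ell$. A randomized algorithm running in time $2^{O(\ell)}\mathrm{poly}(m)$ turns a formula into a bipartite graph with at most $8^\ell$ vertices per side and edge set $E$. With probability $1-o(1)$:*

- *in the yes-case, $E\neq\emptyset$, and edge-disjoint copies of $K_{a,a}$ cover all but $|E|/\ell$ edges;*
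- *in the no-case, every set of $y\le\ell$ vertices spans at most $Cy$ edges.*

We first derive the theorem from the lemma. In what follows, $m$ is sufficiently large.

### 6.1 From Graphs to Groups

*Proof of Theorem 10.* Apply Lemma 11, and answer "no" if $E$ is empty. Take $N:=2^\ell$ users. Give every vertex $i$ an independent uniformly random set $R_i\subseteq U$, and create the group $R_i\cap R_j$ for each edge $ij$.

By the Chernoff bound and a union bound over $2^{O(\ell^2)}$ vertex sets, with probability $1-o(1)$ we have
$$0.9\,N2^{-|Y|}\le\Big|\bigcap_{i\in Y}R_i\Big|\le1.1\,N2^{-|Y|}\qquad\text{whenever }1\le|Y|\le\ell/2.\tag{3}$$
In particular, the groups are distinct and have size at least $N/5$.

*Yes-case.* Fix one copy of $K_{a,a}$. For $b=1,2,4,\dots,a$, cut each side into consecutive parts of size $b$. This gives $(a/b)^2$ sub-bicliques. The $2b$ sets $R_i$ of a sub-biclique partition the users into *atoms*, according to membership.

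Build the atoms for $b=a$ by balanced trees of depth at most $\ell$. For $b<a$, an atom is a union of at most $2^{2b}$ atoms of the enclosing sub-biclique, so a tree of depth $2b$ builds it. The group of each edge is an atom for $b=1$. A user lies in one atom of each sub-biclique, so she pays at most
$$\ell+\sum_b(a/b)^2\cdot2b\le5a^2.$$
Each uncovered edge gets its own tree of depth at most $\ell$. In total, every user pays at most $6|E|$.

*No-case.* Fix any KDG $G$. Let $\tau\in[3,\ell/2-2]$ and $x:=N2^{-\tau}$. Consider a gate $v$ with $|S(v)|\ge x$. By (3), at most $\tau+1$ of the sets $R_i$ contain $S(v)$. By Lemma 11, at most $C(\tau+1)$ groups contain $S(v)$.

Say that a wire $(v',v)$ *crosses* $x$ if $|S(v')|<x\le|S(v)|$. For each user of each group, a path from the user to the group's node contains a crossing wire. Therefore
$$\sum_{(v',v)\text{ crosses }x}|S(v')|\ \ge\ \frac{M}{C(\tau+1)}.$$
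Now integrate over $\tau$. A wire contributes at most $|S(v')|\log(|S(v)|/|S(v')|)\le|S(v)|$, and each gate has two incoming wires. This gives $2c(G)\ge(M/C)\ln((\ell-2)/8)$. Since $M\ge|E|N/5$, the average cost of a user is at least
$$\frac{|E|}{10C}\ln\frac{\ell-2}8.\tag{4}$$

*Deciding the formula.* For a nonnegative vector, a monotone symmetric norm lies between the average coordinate and the maximum coordinate, each multiplied by $\|\mathbf 1\|$. So in the yes-case, a $\rho$-approximation returns a graph of average cost at most $6\rho|E|$. For $\rho=\log\ell/(100C)$, this is less than (4). The average cost of the output thus decides the formula.

Since $N=2^\ell$ and $k\le64^\ell$, the running time is $2^{O(c\ell)}\mathrm{poly}(m)$ for $c\ge1$. This is $O(2^{\delta m})$ when $D$ is a large enough constant. The theorem follows with $\varepsilon_c:=1/(100C)$. ∎

### 6.2 From Formulas to Graphs

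It remains to prove Lemma 11. The vertices of the graph will be partial views of an encoded assignment. The encoding ensures that two views reveal nothing about the assignment.

**The Encoding.** Let $\kappa:=4\Delta+5$. Split each variable $x_v$ into $\kappa$ *shares* $s_{v,1},\dots,s_{v,\kappa}$, whose sum modulo two is $x_v$. For each clause, we use the protocol of Ben-Or, Goldwasser and Wigderson [4] for $\kappa$ parties, over a field of characteristic two. Party $i$ inputs the $i$-th shares of the variables of the clause. Its *view* consists of its inputs, its random bits and the messages it receives, and has constant length. We need three properties.

- *Correctness* [4]. For all inputs and random bits, every party outputs the value of the clause.
- *Privacy* [4]. The joint distribution of the views of any four parties depends only on their own inputs and the output.
- *Consistency* [12]. Call two views consistent if each records the messages that the other implies were sent to it. Pairwise consistent views are the views of an execution on their recorded inputs.

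Let $V$ consist of the shares and all other bits of all views, so $|V|=O(m)$. A *test* reads two views of one clause. It passes if they are consistent and both output $1$. If an assignment to $V$ passes all tests of a clause, then the variables decoded from its shares satisfy that clause.

**Labels.** Partition the clauses into $\ell$ *batches* of between $D$ and $2D$ clauses. Let $V_b$ be the set of bits in the views of batch $b$. These sets may overlap in shares.

A random *query* in batch $b$ is a uniformly random pair of distinct bits of $V_b$ with probability $1-\eta$, and a uniformly random test of the batch with probability $\eta$. The rational constant $\eta>0$ is chosen below. An *entry* is a query together with values for its bits, and its weight is the probability of the query. It is *valid* unless it is a failed test. For small $\eta$, the entries of a batch have total weight between $4$ and $5$.

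A *label* consists of one entry for each batch. Its weight is the product of their weights, and it is valid if they all are. The total weight $\Lambda$ of all labels is at most $5^\ell$. We regard entries and labels as sets of literals over $V$.

For a set $L$ of literals, let $\nu(L)$ be the weight of the valid labels contained in $L$. Let $\bar L$ be the set of literals whose negations are not in $L$.

**Proposition 12.** *There are constants $\eta>0$ and $\lambda\in(0,1]$, depending on $D$, such that in the no-case $\nu(L)\,\nu(\bar L)\le\gamma^2$ for all $L$, where $\gamma:=2^{-\lambda\ell}$.*

*Proof.* We have $\nu(L)=\prod_b\nu_b(L)$, where $\nu_b(L)$ is the weight of the valid entries of batch $b$ contained in $L$. Let $r:=|V_b|$. Suppose that $L$ has $y$ literals over $V_b$, so that $\bar L$ has $2r-y$. For $\eta=0$,
$$\nu_b(L)\,\nu_b(\bar L)\le\frac{y(y-1)\,(2r-y)(2r-y-1)}{r^2(r-1)^2}\le1.$$
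Equality throughout requires that $y=r$ and that $L$ contains no two opposite literals over $V_b$. In other words, $L$ must be an assignment on $V_b$. Since $r$ and the size of a test are bounded, in all other cases the product stays bounded away from $1$ for a small enough $\eta>0$.

If $L$ is an assignment on $V_b$, then $\bar L$ agrees with it there, and $\nu_b(L)=\nu_b(\bar L)$ is the probability that a random query gives a valid entry. This is $1$ if all tests of the batch pass, and is bounded away from $1$ otherwise.

Hence, for a constant $\theta>0$, batch $b$ contributes a factor of at most $1-\theta$ unless $L$ is an assignment on $V_b$ that passes all its tests. In that case the factor is $1$. Choose an assignment to $V$ that agrees with $L$ on each bit for which $L$ has exactly one literal. Its decoded variables violate clauses in at least $\varepsilon m/(2D)\ge\varepsilon\ell/2$ batches. Each of these batches contributes at most $1-\theta$. ∎

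**The Graph.** Let $\mu:=\lfloor\gamma^{-1/4}\rfloor$. Create $K:=\lceil\mu\Lambda\rceil\le8^\ell$ vertices on each side. Give each vertex an independent label, drawn in proportion to weight. A set of labels of weight $\omega$ then receives between $\mu\omega$ and $2\mu\omega$ vertices per side in expectation. Two vertices on opposite sides are *compatible* if both labels are valid and neither contains the negation of a literal of the other.

In the yes-case, fix a satisfying assignment. Let $z\in\{0,1\}^V$ be obtained by sharing it at random and running all protocols with independent random bits. Then $z$ passes every test. For a pair $e$ of vertices on opposite sides, let $\pi(e)$ be the probability that $z$ agrees with both labels. If $\pi(e)>0$, then the pair is compatible and $\pi(e)\ge2^{-|V|}$.

We can compute $\pi(e)$ without knowing the satisfying assignment. The two labels read bits from at most four views in each batch. These views have at most $12\ell$ shares as inputs, and at most $4\Delta<\kappa$ of them belong to any one variable. So these shares are uniform and independent.

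Given all shares, the protocols run independently. By privacy, the distribution of the relevant views of a clause depends only on their inputs, since the output is $1$. Thus $\pi(e)$ is a sum of at most $2^{12\ell}$ products of entries from fixed finite tables. In the no-case, we define $\pi(e)$ by the same expression.

For $i=0,\dots,|V|$, let $E_i$ be the set of compatible pairs with $2^{-i-1}<\pi(e)\le2^{-i}$. The edge set $E$ is the class $E_i$ with the largest sum of $\pi$. The construction takes time $2^{O(\ell)}\mathrm{poly}(m)$.

*Proof of Lemma 11, yes-case.* The labels that agree with a fixed assignment to $V$ have total weight exactly $1$. Since $\mu=2^{\Omega(\ell)}$, the Chernoff bound and a union bound show that, with probability $1-o(1)$, every assignment agrees with between $\mu/2$ and $4\mu$ vertices on each side. Fix such a sample.

Let $Z$ be the complete bipartite graph on the vertices that agree with $z$, so that $\pi(e)=\Pr[e\in Z]$. The sum of $\pi$ over all pairs is at least $\mu^2/4$. Hence
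$$\sum_{e\in E}\pi(e)\ge\frac{\mu^2}{4(|V|+1)}.$$

Take a maximal family of edge-disjoint copies of $K_{a,a}$ in $E$, and let $E'$ be the set of uncovered edges. Then $E'$ contains no $K_{a,a}$. The Kővári–Sós–Turán theorem [14] says that a $K_{a,a}$-free bipartite graph with sides of size at most $s$ has at most $(a-1)^{1/a}s^{2-1/a}+as$ edges. So
$$\sum_{e\in E'}\pi(e)=\mathbb E\,|E'\cap Z|=O(\mu^{2-1/a}).$$
The values of $\pi$ on $E$ differ by at most a factor of two. Therefore $|E'|/|E|=O(|V|\,\mu^{-1/a})$. This is below $1/\ell$, because $\mu^{1/a}=2^{\Omega(\sqrt\ell)}$. ∎

*Proof of Lemma 11, no-case.* We prove the bound for the graph of all compatible pairs, which contains $E$. Choose integer constants $t\ge6|V|/(\lambda\ell)$ and $\beta\ge8/\lambda$. For large $\ell$, we have $2\mu\ell^t\gamma\le\gamma^{1/2}$.

Call a set $L$ of literals *light* if $\nu(L)\le\gamma$. The probability that $t$ vertices on one side have valid labels inside a given light set is at most $(2\mu\gamma)^t\le2^{-3|V|}$. There are $4^{|V|}$ sets of literals. So with probability $1-o(1)$, this happens for no light set.

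Fix left labels with this property. For any $t$ left vertices with valid labels, the union $L$ of these labels is not light. By Proposition 12, $\bar L$ is light. Every common neighbor of the $t$ vertices has a valid label inside $\bar L$.

Consequently, for a set $X$ of at most $\ell$ left vertices, the labels that give a right vertex at least $t$ neighbors in $X$ have total weight at most $\ell^t\gamma$. The right labels are independent of the left ones. So the probability that at least $\beta|X|$ right vertices receive such labels is at most
$$(2\mu\ell^t\gamma)^{\beta|X|}\le16^{-\ell|X|}.$$
There are at most $8^{\ell j}$ sets $X$ of size $j$. Applying the same argument to the other side, we obtain the following with probability $1-o(1)$.

(∗) *For every set $X$ of at most $\ell$ vertices on one side, at most $\beta|X|$ vertices have at least $t$ neighbors in $X$.*

Let $C:=8t\beta$. Suppose that a subgraph with at most $\ell$ vertices has minimum degree at least $C$, and let its sides be $X$ and $Y$ with $|X|\le|Y|$. Keep each vertex of $X$ independently with probability $4t/C$. By Chebyshev's inequality, each vertex of $Y$ retains at least $t$ neighbors with probability at least $5/9$. Applying (∗) to the kept set and taking expectations gives
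$$\frac59|Y|\le\beta\cdot\frac{4t}C|X|\le\frac12|Y|,$$
a contradiction. So every nonempty subgraph with at most $\ell$ vertices has a vertex of degree less than $C$. Removing such vertices one at a time shows that $y\le\ell$ vertices span at most $Cy$ edges. ∎

## 7 Conclusion

This paper determines the approximability of key-derivation graphs for explicitly listed groups. One graph, computable in polynomial time, is within a factor of $O(\log\log N)$ of optimal for every monotone symmetric norm of the update costs. Exact minimization is NP-hard, and the ratio cannot be improved to $o(\log\log N)$ under Gap-ETH.

It remains open whether the same lower bound follows from $\mathrm P\ne\mathrm{NP}$ alone. It would also be interesting to maintain a near-optimal graph as users join and leave groups.
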